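\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\let\<\langle
\let\>\rangle
\newcommand\N{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\cC{\mathcal C}

\begin{document}

\title[Norris's theorem by monotone iteration]{Smoluchowski's coagulation
equation: a short proof of Norris's theorem by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norris's existence and uniqueness theorem for Smoluchowski's coagulation
equation is proved, in full, from a single increasing sequence of measures.
The same sequence is shown to yield the hydrodynamic limit of the stochastic
coalescent.
\end{abstract}

\maketitle

\section{Introduction}

Droplets in a cloud and particles in a colloid grow by meeting and merging
in pairs. When the medium is well mixed, its state is described by a measure
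$\mu_t$ on the set of particle masses, and the physics is summarized by the
rate $K(x,y)$ at which masses $x$ and $y$ merge. For integer masses this
leads to the equations of Smoluchowski \cite{Sm},
$$
\frac d{dt}\mu_t(x)=\frac12\sum_{y+z=x}K(y,z)\mu_t(y)\mu_t(z)
-\mu_t(x)\sum_yK(x,y)\mu_t(y).
$$
Aldous \cite{A} surveys the kernels which arise in applications.

Norris \cite[Theorem 2.1]{N1} proved an existence and uniqueness theorem
which covers general mass distributions and all measurable kernels with
$K(x,y)\le\varphi(x)\varphi(y)$, where $\varphi$ is sublinear. It says that
a finite second moment of $\varphi$ gives a local solution, and that a
solution whose second moment is integrable in time has no competitor, even
among solutions lacking this property.

We give a short proof of that theorem, with its hypotheses and conclusions
unchanged. The equation is put in an order-preserving form, due to Arkeryd
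\cite{Ar} and Gr\"unfeld \cite{G1}, and is iterated starting from zero. In
particular:
\begin{itemize}
\item the approximations are explicit and visibly non-negative, so there is
no auxiliary nonlinear equation to solve and no positivity to prove;
\item they increase, so no contraction estimate or compactness argument is
needed;
\item they lie below every solution by a one-line induction, which replaces
both comparison propositions of \cite{N1};
\item one inequality, tested against $\varphi$ and $\varphi^2$, gives all the
bounds on them.
\end{itemize}
The proof is contained in \S2. It uses only the basic convergence theorems
for integrals and Gronwall's lemma.

In \S3, which is not needed for \S2, we show that the same approximations
are asymptotic lower bounds for the stochastic coalescent. This gives the
hydrodynamic limit \cite[Theorem 4.4]{N1}, with two small and necessary
corrections to its statement.

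\section{Existence and uniqueness by monotone iteration}

Write $E=(0,\infty)$ and fix a symmetric measurable kernel
$K:E\times E\to[0,\infty)$. Measures are non-negative, and time integrals of
measures are taken set by set. Put $\Delta f(x,y)=f(x+y)-f(x)-f(y)$ and
$$
\<f,L(\rho)\>=\frac12\int_{E\times E}\Delta f(x,y)K(x,y)\,\rho(dx)\rho(dy),
$$
whenever this converges absolutely or $\Delta f\le0$. A function $f\ge0$ is
\emph{sublinear} if $f(x)/x$ is non-increasing. In that case $\Delta f\le0$.

The definitions are those of \cite{N1}. Let $\mu_0$ be a Radon measure on
$E$ which integrates $x1_{x\le1}$, and let $T\in(0,\infty]$. A family
$(\nu_t)_{t<T}$ of Radon measures is a \emph{local solution} starting from
$\mu_0$ if:
\begin{itemize}
\item[(i)] for each compact $B\subseteq E$, the map $t\mapsto\nu_t(B)$ is
measurable and
$$
\int_0^t\int_{B\times E}K(x,y)\,\nu_s(dx)\nu_s(dy)\,ds<\infty,\qquad t<T;
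$$
\item[(ii)] for $f(x)=x1_{x\le1}$, and for each bounded measurable $f$ of
compact support,
\begin{equation}\label{smol}
\<f,\nu_t\>=\<f,\mu_0\>+\int_0^t\<f,L(\nu_s)\>\,ds,\qquad t<T.
\end{equation}
\end{itemize}
The integrals in \eqref{smol} converge absolutely. For compactly supported
$f$ this follows from (i). For $x1_{x\le1}$ it holds because $\Delta f\le0$
and the left side is non-negative. A local solution is \emph{conservative}
if $\int_Ex\,\nu_t(dx)$ is finite and constant.

Our standing assumption is that, for some continuous sublinear
$\varphi:E\to(0,\infty)$,
\begin{equation}\label{hyp}
K(x,y)\le\varphi(x)\varphi(y)\quad\text{for all }x,y,
\qquad M:=\<\varphi,\mu_0\><\infty.
\end{equation}
Each test function in (ii) is bounded in modulus by a multiple of $\varphi$,
since $\varphi(x)\ge\varphi(1)x$ for $x\le1$. A local solution is
\emph{strong} if $\int_0^t\<\varphi^2,\nu_s\>\,ds<\infty$ for all $t<T$.

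We recall the existing approaches. Norris introduces, for each compact set,
a truncated nonlinear system with an extra scalar unknown. He solves it by
Picard iteration, proves positivity by a second iteration, and then proves
two comparison results through linear equations for signed measures. The
truncation method reappears in \cite{N2} and \cite{HP}. Weighted $L^1$
estimates give uniqueness among densities with an integrable second moment;
see \cite{L}. Throm \cite{T} adapts such estimates to measures, for
continuous kernels with power-law bounds of degree less than one.

The work closest to ours is that of Gr\"unfeld \cite{G1,G2}, who extended
Arkeryd's monotone method for the Boltzmann equation to an abstract class of
equations which includes coagulation. His theorem does not contain Norris's.
It is set in a separable Banach space, and it assumes a weight bounded below
and a Povzner inequality which rules out blow-up of the second moment. It
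asserts uniqueness among solutions whose second moment is locally bounded.

\begin{theorem}[Norris]\label{main}
Assume \eqref{hyp}, and consider local solutions starting from $\mu_0$.
\begin{itemize}
\item[(a)] Two local solutions on $[0,T)$ coincide if one of them is strong.
\item[(b)] If $\varphi(x)\ge\varepsilon x$ for all $x$ and some
$\varepsilon>0$, then every strong local solution is conservative.
\item[(c)] If $\<\varphi^2,\mu_0\><\infty$, then there is a unique maximal
strong solution $(\mu_t)_{t<\zeta}$, and
$\zeta\ge\<\varphi^2,\mu_0\>^{-1}$.
\item[(d)] In {\rm(c)}, we have $\zeta=\infty$ if $\varphi^2$ is sublinear, or
if $K(x,y)\le\varphi(x)+\varphi(y)$ for all $x,y$.
\end{itemize}
\end{theorem}

The rest of the section is devoted to the proof. The operator $G$ below, and
the use of Gronwall's lemma to show that the defect $\lambda$ vanishes, are
taken from Gr\"unfeld \cite[\S4]{G2}. The functions $\varphi_n$ of
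Proposition \ref{minimal}, and the plan of trapping every solution between a
lower bound on the measure and an upper bound on its $\varphi$-moment, are
taken from \cite{N1}. What we add is the particular iteration \eqref{iter}.
Its terms are compactly supported subsolutions, and they can be compared
directly with an arbitrary local solution. This dispenses with Norris's
truncated systems, and also with the two-step recursion and the regularity
lemmas of \cite{G2}.

\smallskip
Call a measurable family of measures $\rho=(\rho_t)$ a \emph{path} if
$\<\varphi,\rho_t\><\infty$ for each $t$. Define its \emph{dissipation} and
its \emph{defect} by
$$
D_t(\rho)=-\int_0^t\<\varphi,L(\rho_s)\>\,ds\in[0,\infty],\qquad
\lambda_t(\rho)=M-\<\varphi,\rho_t\>-D_t(\rho).
$$
Define a measure $G_t(\rho)$ by setting, for measurable $f\ge0$,
\begin{multline*}
\<f,G_t(\rho)\>=\int_{E\times E}\Big\{\tfrac12f(x+y)K(x,y)
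+f(x)\big(\varphi(x)\varphi(y)-K(x,y)\big)\Big\}\rho_t(dx)\rho_t(dy)\\
+D_t(\rho)\<f\varphi,\rho_t\>.
\end{multline*}
All integrands in $D$ and $G$ are non-negative. Hence \emph{$D$ and $G$ are
increasing in $\rho$ and commute with increasing limits}. Collecting terms
gives
\begin{equation}\label{key}
\<f,G_t(\rho)\>-M\<f\varphi,\rho_t\>
=\<f,L(\rho_t)\>-\lambda_t(\rho)\<f\varphi,\rho_t\>,
\end{equation}
provided that $D_t(\rho)<\infty$ and
$\{f(x+y)+f(x)\}\varphi(x)\varphi(y)$ is integrable for
$\rho_t\otimes\rho_t$. So, for a path with zero defect, the coagulation
equation reads $\dot\rho+M\varphi\rho=G(\rho)$.

We need the variation of constants formula. Let $B$ be compact and let
$(\alpha_t)$ be a measurable family of measures on $B$ with locally bounded
total mass. Among such families, the equation
\begin{equation}\label{lin}
\rho_t+M\int_0^t\varphi\rho_s\,ds=1_B\mu_0+\int_0^t\alpha_s\,ds
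\end{equation}
has exactly one solution, namely
\begin{equation}\label{voc}
\rho_t=e^{-M\varphi t}1_B\mu_0+\int_0^te^{-M\varphi(t-s)}\alpha_s\,ds.
\end{equation}
Indeed, \eqref{voc} satisfies \eqref{lin} by Fubini's theorem. The difference
of two solutions satisfies $\sigma_t=-M\int_0^t\varphi\sigma_s\,ds$, and
vanishes on iterating this identity, because $\varphi$ is bounded on $B$.

Now set $B_n=[1/n,n]$ and $\rho^0=0$, and define, for $n\ge1$ and $t\ge0$,
\begin{equation}\label{iter}
\rho^n_t=1_{B_n}\Big(e^{-M\varphi t}\mu_0
+\int_0^te^{-M\varphi(t-s)}G_s(\rho^{n-1})\,ds\Big).
\end{equation}
By induction, $\rho^n_t$ is supported in $B_n$, its total mass is locally
bounded in $t$, and $\rho^{n-1}\le\rho^n$. Set $\mu_t=\lim_n\rho^n_t$; at
$t=0$ this is the given measure $\mu_0$.

\begin{proposition}\label{bounds}
The family $\mu=(\mu_t)_{t\ge0}$ is a path with $\lambda_t(\mu)\ge0$ for all
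$t$. For all measurable $f\ge0$,
\begin{equation}\label{fix}
\<f,\mu_t\>+M\int_0^t\<f\varphi,\mu_s\>\,ds
=\<f,\mu_0\>+\int_0^t\<f,G_s(\mu)\>\,ds.
\end{equation}
If $A=\<\varphi^2,\mu_0\><\infty$, then
\begin{equation}\label{second}
\<\varphi^2,\mu_t\>\le
\begin{cases}
A/(1-At)&\text{if }At<1,\\
A&\text{if $\varphi^2$ is sublinear},\\
Ae^{2Mt}&\text{if }K(x,y)\le\varphi(x)+\varphi(y)\text{ for all }x,y.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lin}, for $f\ge0$,
\begin{equation}\label{step}
\<f,\rho^n_t\>+M\int_0^t\<f\varphi,\rho^n_s\>\,ds
=\<f1_{B_n},\mu_0\>+\int_0^t\<f1_{B_n},G_s(\rho^{n-1})\>\,ds.
\end{equation}
Let $f$ be continuous, so that all terms are finite. Use
$1_{B_n}\le1$ and $G(\rho^{n-1})\le G(\rho^n)$, and then \eqref{key}, to
obtain
\begin{equation}\label{sub}
\<f,\rho^n_t\>\le\<f,\mu_0\>+\int_0^t\<f,L(\rho^n_s)\>\,ds
-\int_0^t\lambda_s(\rho^n)\<f\varphi,\rho^n_s\>\,ds.
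\end{equation}
For $f=\varphi$ this says that
$$
-\lambda_t(\rho^n)\le\int_0^t\big(-\lambda_s(\rho^n)\big)
\<\varphi^2,\rho^n_s\>\,ds.
$$
Both factors in the integrand are locally bounded, so Gronwall's lemma gives
$\lambda_t(\rho^n)\ge0$. In particular $\<\varphi,\rho^n_t\>\le M$. By
monotone convergence, $\mu$ is a path, $\lambda_t(\mu)\ge0$, and \eqref{step}
becomes \eqref{fix}.

Next take $f=\varphi^2$ in \eqref{sub} and drop the last term. The locally
bounded function $h(t)=\<\varphi^2,\rho^n_t\>$ then satisfies
$$
h(t)\le A+\int_0^t\<\varphi^2,L(\rho^n_s)\>\,ds.
$$
Since $\Delta(\varphi^2)(x,y)\le2\varphi(x)\varphi(y)$, the integrand is at
most $h(s)^2$. It is at most $0$ if $\varphi^2$ is sublinear, and at most
$2Mh(s)$ if $K(x,y)\le\varphi(x)+\varphi(y)$. Integrating these inequalities
gives the bounds \eqref{second} for $\rho^n$, and hence for $\mu$.
\end{proof}

\begin{proposition}\label{minimal}
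Every local solution $(\nu_t)_{t<T}$ starting from $\mu_0$ is a path, and
satisfies $\lambda_t(\nu)\ge0$ and $\nu_t\ge\mu_t$ for all $t<T$.
\end{proposition}

\begin{proof}
The functions
$$
\varphi_n(x)=x1_{x\le n}\,\frac{\varphi(x\vee n^{-1})}{x\vee n^{-1}}
$$
are sublinear and increase to $\varphi$. Each is a multiple of $x1_{x\le1}$
plus a bounded function of compact support. So, by \eqref{smol},
$$
\<\varphi_n,\nu_t\>+\int_0^t\<-\varphi_n,L(\nu_s)\>\,ds
=\<\varphi_n,\mu_0\>\le M.
$$
The integrands on the left are non-negative, and Fatou's lemma gives
$\<\varphi,\nu_t\>+D_t(\nu)\le M$. This proves the first two assertions.

By \eqref{smol} and \eqref{key}, applied to indicators of subsets of $B_n$,
the family $1_{B_n}\nu$ solves \eqref{lin} on $B=B_n$, with
$$
\alpha_s=1_{B_n}\big(G_s(\nu)+\lambda_s(\nu)\varphi\nu_s\big)
\ge1_{B_n}G_s(\nu).
$$
The total masses of $1_{B_n}\nu_s$ and $\alpha_s$ are bounded, by the
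inequality just proved. So $1_{B_n}\nu$ is given by \eqref{voc}. Comparing
with \eqref{iter}, we see that $\nu\ge\rho^{n-1}$ implies $\nu\ge\rho^n$.
Since $\rho^0=0$, it follows that $\nu\ge\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$
\zeta=\sup\Big\{t\ge0:\int_0^t\<\varphi^2,\mu_s\>\,ds<\infty\Big\}.
$$
Let $t<\zeta$ and $0\le f\le\varphi$. The integral of
$\{f(x+y)+f(x)\}\varphi(x)\varphi(y)$ against $\mu_s\otimes\mu_s$ is at most
$3M\<\varphi^2,\mu_s\>$, and $D_s(\mu)\le M$. So all terms in \eqref{fix} are
finite, and \eqref{key} gives
$$
\<f,\mu_t\>=\<f,\mu_0\>+\int_0^t\<f,L(\mu_s)\>\,ds
-\int_0^t\lambda_s(\mu)\<f\varphi,\mu_s\>\,ds.
$$
For $f=\varphi$ this reads
$\lambda_t(\mu)=\int_0^t\lambda_s(\mu)\<\varphi^2,\mu_s\>\,ds$. Since
$0\le\lambda_s(\mu)\le M$, Gronwall's lemma gives $\lambda_t(\mu)=0$ for
$t<\zeta$. Hence, by linearity,
\begin{equation}\label{all}
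\<f,\mu_t\>=\<f,\mu_0\>+\int_0^t\<f,L(\mu_s)\>\,ds,\qquad t<\zeta,
\end{equation}
for every measurable $f$ with $f/\varphi$ bounded. This includes the test
functions in (ii), while (i) follows from \eqref{hyp} and
$\<\varphi,\mu_t\>\le M$. Thus $(\mu_t)_{t<\zeta}$ is a strong local solution
whenever $\zeta>0$.

Let $(\nu_t)_{t<T}$ be any local solution. For $t<T\wedge\zeta$, Proposition
\ref{minimal} gives $\nu_t\ge\mu_t$ and
$$
\<\varphi,\nu_t\>\le M-D_t(\nu)\le M-D_t(\mu)=\<\varphi,\mu_t\>.
$$
As $\varphi>0$, this forces $\nu_t=\mu_t$. If $\nu$ is strong, then
$\mu\le\nu$ also shows that $T\le\zeta$. This proves (a), and shows that the
strong local solutions are exactly the restrictions of $(\mu_t)_{t<\zeta}$.
Parts (c) and (d) now follow from \eqref{second}. For (b), take $f(x)=x$ in
\eqref{all}.
\end{proof}

\section{The hydrodynamic limit by the same iteration}

The stochastic coalescent of Marcus \cite{M} and Lushnikov \cite{Lu} is a
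finite system of particles which merge at random. We use it in rescaled form:
each unordered pair of particles, of masses $x$ and $y$, is replaced at rate
$K(x,y)/N$ by one particle of mass $x+y$. Write $X^N_t$ for $N^{-1}$ times the
counting measure of the masses present at time $t$, and take $X^N_0$ to be
deterministic.

Let $S(K)$ be the set of points where $K$ is discontinuous, and set
$$
\gamma=\sum_{n\ge1}(\varphi\mu_0)^{*n}/n!.
$$
This finite measure has the same null sets as $\sum_n\mu_0^{*n}$. Induction
in \eqref{iter} shows that $\rho^k_s\ll\gamma$ for all $k$ and $s$.

Norris's proof of the hydrodynamic limit couples the coalescent to a family
of truncated particle systems and uses tightness in Skorohod space. We need
neither. The exponential rate below is not new in kind: see \cite{N1} for
integer masses and \cite{N2} for weak convergence.

\begin{theorem}\label{hydro}
Assume \eqref{hyp}, and let $(\mu_t)_{t<\zeta}$ be the maximal strong
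solution. Suppose that either
\begin{itemize}
\item[(a)] $(\gamma\otimes\gamma)(S(K))=0$, and $d$ is a metric for weak
convergence of finite measures on $E$; or
\item[(b)] $\mu_0$ is supported on $\N$, and $d$ is the total variation
distance.
\end{itemize}
Given $t<\zeta$ and $\delta>0$, there exist $\delta_0>0$ and $C<\infty$ such
that, for every $N$ and every $X^N_0$ with
$d(\varphi X^N_0,\varphi\mu_0)\le\delta_0$,
$$
\PP\Big(\sup_{s\le t}d(\varphi X^N_s,\varphi\mu_s)>\delta\Big)\le Ce^{-N/C}.
$$
In particular, if $d(\varphi X^N_0,\varphi\mu_0)\to0$, then the supremum
tends to $0$ in probability.
\end{theorem}

The preprint version of \cite[Theorem 4.4]{N1} is stated a little more
strongly in two respects, and neither can be retained. First, it assumes only
that $(\mu_0^{*n})^{\otimes2}(S(K))=0$ for each $n$. Take $\varphi=1$, let
$\mu_0$ and $X^N_0$ be the unit masses at $1$ and $1+1/N$, and let $K=1$
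except that $K(1,2)=K(2,1)=0$. That assumption holds, and $\mu_t(\{3\})=0$.
But the particles see only the constant kernel, so their limit charges
$\{3\}$. Second, its exponential bound has no prefactor. This fails for $N=1$
and $K=\varphi=1$, with $X^1_0=\mu_0$ the unit mass at $1$, because a lone
particle never changes.

\begin{proof}
In case (a), let $\cC$ be the set of continuous $f\ge0$ of compact support.
In case (b), let it be the set of $f\ge0$ vanishing outside a finite subset
of $\N$. Choose a countable $\cC_0\subseteq\cC$ such that each $f\in\cC$ is
a uniform limit of members of $\cC_0$ supported in a common compact set.
Write $f_s=fe^{M\varphi s}$ and $U_n=(1/n,n)$. We may assume, by taking
$\delta_0$ small, that $\<\varphi,X^N_0\>\le M+1$. This bound persists in
time because $\Delta\varphi\le0$.

We first reduce to a deterministic statement. Consider the countably many
functions
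$$
g(s,x,y)=\Delta f_s(x,y)\quad(f\in\cC_0),\qquad
g(s,x,y)=-\Delta\varphi(x,y)1_{U_n\times U_n}(x,y)\quad(n\ge2).
$$
For each of them and for $v\le t$, set
$$
R^g_v=\frac1N\sum g(s,x,y)
-\frac12\int_0^v\int_{E\times E}g(s,x,y)K(x,y)\,X^N_s(dx)X^N_s(dy)\,ds,
$$
where the sum is over the mergers up to time $v$, with $s$ the time of the
merger and $x,y$ the masses involved.

Each $g$ is bounded, by $b$ say, and $g(s,x,x)$ vanishes for $x$ outside a
compact set. So omitting from the integral the pairing of each particle with
itself changes $R^g$ by $O(1/N)$. It turns $R^g$ into a compensated sum of
jumps $Z$, whose total jump rate is at most $N(M+1)^2/2$. Since
$e^z-1-z\le z^2$ for $|z|\le1$, the processes
$$
\exp\{\pm N\theta Z_v-N\theta^2b^2(M+1)^2v/2\},\qquad 0<\theta b\le1,
$$
are supermartingales. On taking $\theta$ small, the maximal inequality gives,
for each $\eta>0$,
$$
\PP\Big(\sup_{v\le t}|R^g_v|>\eta\Big)\le Ce^{-N/C},
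$$
with $C$ independent of $N$ and $X^N_0$.

It therefore suffices to find $j$ with the following property: if
$d(\varphi X^N_0,\varphi\mu_0)\le1/j$, and $\sup_{v\le t}|R^g_v|\le1/j$ for
the first $j$ functions $g$, then
$\sup_{s\le t}d(\varphi X^N_s,\varphi\mu_s)\le\delta$. Suppose there is no
such $j$. Then there are trajectories $\nu^j$, and times $u_j\to u$ in
$[0,t]$, such that $d(\varphi\nu^j_0,\varphi\mu_0)\to0$ and every $R^g$ tends
uniformly to $0$, but $d(\varphi\nu^j_{u_j},\varphi\mu_{u_j})>\delta$. By
\eqref{all}, the map $s\mapsto\varphi\mu_s$ is continuous in total variation.
So we have a contradiction once we show that
\begin{equation}\label{goal}
d(\varphi\nu^j_{u_j},\varphi\mu_u)\to0.
\end{equation}

Adding up the changes at and between mergers, we find that, as $j\to\infty$,
uniformly in $v\le t$,
\begin{align}
\<f_v,\nu^j_v\>&=\<f,\mu_0\>+\int_0^v\big\{\<f_s,L(\nu^j_s)\>
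+M\<f_s\varphi,\nu^j_s\>\big\}\,ds+o(1),\label{app1}\\
\<\varphi,\nu^j_v\>&\le M-\frac12\int_0^v\int_{U_n\times U_n}
(-\Delta\varphi)K\,d(\nu^j_s\otimes\nu^j_s)\,ds+o(1),\label{app2}
\end{align}
for each $f\in\cC_0$ and each $n$. For $f$ supported in a fixed compact set,
the terms in \eqref{app1} are bounded by a fixed multiple of $\sup|f|$. Hence
\eqref{app1} extends to all $f\in\cC$.

We claim that, for every $k$, every $f\in\cC$ and every sequence $v_j\to v$
in $[0,t]$,
\begin{equation}\label{ind}
\liminf_j\<f,\nu^j_{v_j}\>\ge\<f,\rho^k_v\>.
\end{equation}
This is trivial for $k=0$. Assume it for $k$. Then, for each $s\le t$,
\begin{equation}\label{prod}
\liminf_j\<F,\nu^j_s\otimes\nu^j_s\>\ge\<F,\rho^k_s\otimes\rho^k_s\>
\end{equation}
for every measurable $F\ge0$ which, in case (a), is lower semicontinuous at
each point outside $S(K)$. In case (b) this is Fatou's lemma for sums. In
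case (a) we may replace $F$ by its lower semicontinuous envelope, because
$\rho^k_s\ll\gamma$. Any subsequence of $(\nu^j_s)$ has a further subsequence
converging vaguely, and the limit dominates $\rho^k_s$ by \eqref{ind}. The
product measures then also converge vaguely, and \eqref{prod} follows.

Apply \eqref{prod} and Fatou's lemma in \eqref{app2}, and let $n\to\infty$.
This gives
\begin{equation}\label{mass}
\limsup_j\<\varphi,\nu^j_{v_j}\>\le M-D_v(\rho^k).
\end{equation}
The integrand in \eqref{app1} is uniformly bounded, and equals
\begin{multline*}
\int_{E\times E}\Big\{\tfrac12f_s(x+y)K(x,y)
+f_s(x)\big(\varphi(x)\varphi(y)-K(x,y)\big)\Big\}\nu^j_s(dx)\nu^j_s(dy)\\
+\big(M-\<\varphi,\nu^j_s\>\big)\<f_s\varphi,\nu^j_s\>.
\end{multline*}
By \eqref{ind}, \eqref{prod} and \eqref{mass}, taken at the fixed time $s$,
its lower limit is at least $\<f_s,G_s(\rho^k)\>$. So, by Fatou's lemma and
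\eqref{iter},
$$
\liminf_j\<f_{v_j},\nu^j_{v_j}\>\ge\<f,\mu_0\>
+\int_0^v\<f_s,G_s(\rho^k)\>\,ds\ge\<f_v,\rho^{k+1}_v\>.
$$
Now $f_{v_j}\to f_v$ uniformly, with fixed support, and every member of $\cC$
has the form $f_v$. This proves \eqref{ind} for $k+1$.

Finally let $k\to\infty$ in \eqref{ind} and \eqref{mass}, and recall that
$\lambda_u(\mu)=0$. We obtain
$$
\liminf_j\<f,\varphi\nu^j_{u_j}\>\ge\<f,\varphi\mu_u\>\quad(f\in\cC),\qquad
\limsup_j\<\varphi,\nu^j_{u_j}\>\le\<\varphi,\mu_u\>.
$$
In case (a), the first inequality extends by monotone approximation to all
bounded continuous $f\ge0$. Applying it to $f$ and to $\sup f-f$, and using
the second inequality, gives weak convergence. In case (b), the two
inequalities give convergence in total variation, by Scheff\'e's argument.
In either case \eqref{goal} holds.
\end{proof}

\end{document}
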